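\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{K-stability of Fano divisors in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth Fano divisor of type $(d,\ldots,d)$ in $(\PP^a)^k$ is K-stable when $d\geq 3$ and $d(d+1)>a$. The result extends to factors of different dimensions.
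\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. The Calabi problem asks which members of a given family of Fano manifolds are K\"ahler--Einstein. For divisors of type $(1,1,1,1)$ in $(\PP^1)^4$ it was settled in \cite{BL23}, where every smooth member was shown to be K-stable. In higher dimensions, most of the work concerns Picard rank one. General Fano complete intersections are treated in \cite{CDG26}. A smooth Fano hypersurface of degree $d\geq3$ and dimension $m$ is K-stable if its index is small \cite{AZ22,AZ23}, and if $d\leq 4$ or $m\leq 2d$, see \cite{LX26} and the references there. We treat all smooth members in arbitrary dimension and Picard rank.

\begin{theorem}\label{main}
Let $Y=\PP^{a_1}\times\dots\times\PP^{a_k}$ with $k\geq2$, and write $-K_Y\sim rH$, where $r=\gcd(a_1+1,\ldots,a_k+1)$. Suppose that
\[
3\leq d<r\leq d(d+1).
\]
Then every smooth divisor $X\in|dH|$ is K-stable.
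\end{theorem}

By \cite{CDS15,Ti15}, all these manifolds are K\"ahler--Einstein. A smooth divisor of type $(d,\ldots,d)$ in $(\PP^a)^k$ is Fano for $d\leq a$, and the theorem covers all such degrees from $\max\{3,\sqrt a\}$ on. It falls short of a complete answer: the smaller degrees, including the degree one case of \cite{BL23}, are not reached.

The proof extends a destabilizing valuation from $X$ to $Y$ and studies how the vector fields of $Y$ act on it. It relies on optimal degenerations \cite{BLZ22,LXZ22} and on the adjunction inequality of \cite{AZ22}. Passing from $X$ to a pair $(Y,cX)$ is familiar from the study of optimal cone angles, see \cite{ZZ22}. Propositions \ref{groebner} and \ref{dimension} adapt arguments of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM03,dFEM04}. Proposition \ref{rank} uses hard Lefschetz in the manner of Landman's results on dual varieties.

\section{Preliminary results}

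We keep the notation of Theorem \ref{main} and assume that $3\leq d<r$. The bound $r\leq d(d+1)$ is used only in Section \ref{case2}. Put $n=\dim Y$. Let $H_j$ be the hyperplane class of the $j$-th factor, so that $H=\sum b_jH_j$ with $a_j+1=rb_j$. Put
\[
R=\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(Y,mH),
\]
and let $f\in R_d$ be the equation of a smooth divisor $X$. We write $T_oY=T_{o,1}\oplus\dots\oplus T_{o,k}$ for the splitting given by the factors. A \emph{form} is a multihomogeneous polynomial in the coordinates of the factors. For multiplier ideals we refer to \cite[Chapter 9]{Laz04}.

Give the coordinates real weights such that distinct monomials of the same multidegree have distinct weights. The \emph{leading monomial} of a form is its monomial of lowest weight.

\begin{proposition}\label{groebner}
Let $g$ be a form with leading monomial $x^\gamma$, and let $\lambda\in\mathbb{Q}_{>0}$. Let $x^e$ be a monomial such that $\lambda\gamma_i<e_i+1$ for all $i$. Then some form with leading monomial $x^e$ belongs to $\cJ(Y,\lambda\{g=0\})$.
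\end{proposition}

\begin{proof}
Only two multidegrees are involved, so we may assume that the weights $w$ are integers. Put $\tilde g(x,t)=t^{-w\cdot\gamma}g(t^wx)$, a polynomial on $\mathbb{A}^{n+k}\times\mathbb{A}^1$. Its restriction to $t=0$ is a nonzero multiple of $x^\gamma$, and $x^e\in\cJ(\lambda\{x^\gamma=0\})$. By the restriction theorem, $x^e=\tilde h(x,0)$ for some $\tilde h\in\cJ(\lambda\{\tilde g=0\})$. This ideal is homogeneous for the multidegree and for the weight, where $t$ has weight $-1$. So we may take $\tilde h$ homogeneous for both. The family is trivial over $t\neq0$, hence $\tilde h(x,1)$ is the required form.
\end{proof}

\begin{proposition}\label{dimension}
Let $t\geq0$ be an integer, and let $\Delta\sim_{\mathbb{Q}}\theta H$ be an effective $\mathbb{Q}$-divisor with $\theta<r-t$. Then every irreducible component $W$ of the non-klt locus of $(Y,\Delta)$ has dimension at least $kt$.
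\end{proposition}

\begin{proof}
Consider the projection that forgets the $j$-th factor, and let $\delta_j$ be the dimension of its general fiber on $W$. For a general point $o\in W$ we have $\delta_j=\dim(T_oW\cap T_{o,j})$, so $\dim W\geq\sum\delta_j$. It suffices to show that $\delta_j\geq t$.

Suppose that $\delta_j\leq t-1$. Then $\delta_j<a_j$, because $t<r$. Cut by general hyperplanes from the other factors until the image of $W$ is finite and nonempty. Then cut by $\delta_j$ general hyperplanes from the $j$-th factor. We obtain a product $Y'$ of linear subspaces on which the scheme $\Sigma$ defined by $\cJ(Y',\Delta|_{Y'})$ has an isolated point. Put $M=-H_j+N\sum_{i\neq j}H_i$ with $N\gg0$. The degree of $M-K_{Y'}-\Delta|_{Y'}$ on the $j$-th factor is
\[
(r-\theta)b_j-\delta_j-1>t-\delta_j-1\geq0,
\]
so this divisor is ample. By Nadel vanishing, $H^0(Y',M)$ surjects onto $H^0(\Sigma,M)\neq0$. But $H^0(Y',M)=0$.
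\end{proof}

Taking general members with small coefficients, we see that the same holds for formal products of linear systems in place of $\Delta$.

\begin{proposition}\label{rank}
Let $W\subset X$ be an irreducible closed subvariety, and let $V\subset R_{d-1}$ be a space of forms vanishing on $W$. Suppose that for all $o\in W$, all $j$ and all $\xi\in T_{o,j}$ with $df(\xi)\neq0$ there is $h\in V$ with $dh(\xi)\neq0$. Let $q$ be the rank of $\{dh: h\in V\}$ at a general point of $W$. Then $\dim W<kq$.
\end{proposition}

\begin{proof}
Put $w=\dim W$, and let $W'\to W$ be a projective resolution. Let $U\to W'$ be the bundle whose fiber above a point lying over $o$ is
\[
\{\xi=\xi_1+\dots+\xi_k\in T_oY\otimes\cO(-dH)_o:\ df(\xi)=1\}.
\]
Since $X$ is smooth, this is a bundle of affine spaces. Hence $H^w\neq0$ in $H^{2w}(U,\mathbb{Q})$.

By assumption, the collection of maps $h\mapsto dh(\xi_j)$ is a nowhere vanishing section of $(V^*)^k\otimes\cO(-H)$ on $U$. It defines a morphism $U\to W\times\PP$, where $\PP$ is the space of lines in $(V^*)^k$. The ample bundle $M=\cO(H)\boxtimes\cO(1)$ becomes trivial on $U$. The closure $\Sigma$ of the image has dimension at most $w+kq-1$.

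Suppose that $w\geq kq$. Then $2w>\dim\Sigma$, so the hard Lefschetz theorem for intersection cohomology gives $H^w\in M\cdot IH^{2w-2}(\Sigma)$. Let $\overline U$ be a smooth projective compactification of $U$ that maps to $\Sigma$. The decomposition theorem provides an $H^*(\Sigma)$-linear map $IH^*(\Sigma)\to H^*(\overline U)$ that sends $1$ to $1$. See \cite{BBD82} for both theorems. So $H^w$ is divisible by $M$ on $\overline U$, and therefore vanishes on $U$. This is a contradiction.
\end{proof}

\section{K-stability and Abban--Zhuang theory}

\subsection{Valuations and thresholds}
All valuations below are trivial or of the form $\nu=\lambda\ord_E$ with $\lambda\in\mathbb{Q}_{>0}$. This class is preserved by restriction to subfields. For a rational differential form $\theta$, let $\nu(\theta)$ be $\lambda$ times its order along $E$ as a section of $\Omega^\bullet(\log E)$. Orders of polyvector fields are defined dually. If $\theta$ generates the canonical sheaf at the center of $\nu$, then $\nu(\theta)$ is the log discrepancy $A(\nu)$. Logarithmic forms pull back to logarithmic forms. So if $\nu'$ extends $\nu$ to a larger function field, then
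\begin{equation}\label{pullback}
\nu(\theta)\leq\nu'(\theta).
\end{equation}

For a valuation $v$ on $Y$, we take the expected vanishing order with respect to $H$:
\[
S(v)=\lim_{m\to\infty}\frac{1}{m\dim R_m}\sum_i v(g_i),
\]
where $(g_i)$ is a basis of $R_m$ compatible with the filtration by $v$, see \cite{BJ20}. The same formula defines $S$ on other graded rings. On $X$ we denote the two invariants by $A_X$ and $S_X$. We shall often use that two filtrations of a finite-dimensional space have a common compatible basis. Note that $S(\ord_{H_j})=1/r$ for a hyperplane $H_j$.

The variety $X$ is K-stable if and only if $A_X(E)>(r-d)S_X(E)$ for all prime divisors $E$ over $X$, see \cite{Xu25}. Since $Y$ is homogeneous, it is K-polystable. Thus
\[
\beta(v)=A(v)-rS(v)\geq0,
\]
and equality holds only if $v$ comes from a one-parameter subgroup of $\mathrm{Aut}(Y)$, up to scaling. As usual, $\delta$ denotes the infimum of $A/S$ for the log anticanonical polarization.

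\begin{proposition}[{\cite[Theorem 1.2]{LXZ22}, \cite[Theorem 1.1]{BLZ22}}]\label{optimal}
Let $(Z,\Delta)$ be a log Fano pair with $\delta(Z,\Delta)\leq1$. Then $\delta(Z,\Delta)$ is rational and is computed by a prime divisor over $Z$. Every such divisor induces a special test configuration, whose central fiber satisfies $\delta(Z_0,\Delta_0)=\delta(Z,\Delta)$.
\end{proposition}

The refinement of $|mH|$ by $X$ consists of the complete linear systems of the divisors $(m-pd)H|_X$. So the Abban--Zhuang inequality takes the following form.

\begin{proposition}[{\cite[Theorem 3.2]{AZ22}}]\label{AZ}
Put $\rho_X=\inf_E A_X(E)/S_X(E)$. Let $0\leq c<1$ be rational, and let $v$ be a valuation on $Y$ whose center lies in $X$. Then
\[
\frac{A(v)-c\,v(f)}{S(v)}\geq\min\Big\{(1-c)d(n+1),\ \frac{n+1}{n}\rho_X\Big\}.
\]
\end{proposition}

\subsection{Graded rings}\label{graded}
Let $v$ be a valuation on $Y$ such that $G=\gr_vR$ is finitely generated. This ring is graded by degree and by weight, the weight being the value of $v$. We denote by $G_m$ its part of degree $m$, and by $f_0$ the initial form of $f$. The part $G^0$ of weight zero is the homogeneous coordinate ring of the center of $v$.

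Let $\Omega$ be the generator of the canonical module of $R$. It has degree $r$. Rescale $v$ to have integer values, and let $t$ be the parameter of the Rees degeneration from $\Spec R$ to $\Spec G$. The form $\Omega\wedge dt/t$ has logarithmic order $A(v)$ along $t=0$. Hence
\begin{equation}\label{generator}
t^{-A(v)}\,\Omega\wedge dt
\end{equation}
generates the canonical sheaf of the total space. It induces a canonical form $\Omega_0$ on $\Spec G$ of degree $r$ and weight $A(v)$.

Now suppose that $v$ computes $\delta(Y,cX)\leq1$. Define $\rho\leq r-cd$ by $A(v)-c\,v(f)=\rho S(v)$. By Proposition \ref{optimal} and Kawamata--Viehweg vanishing, $G$ is the section ring of an ample $\mathbb{Q}$-Cartier Weil divisor $H_0$ on the klt variety $Y_0=\Proj G$. In particular, $G$ is normal, and $\Omega_0$ generates its canonical module.

\begin{proposition}\label{test}
In this situation, let $\nu$ be a valuation of $\Frac G$ that is invariant under the torus defined by the two gradings and is nonnegative on $G^0$. Then
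\[
\nu(\Omega_0)-c\,\nu(f_0)\geq\rho S(\nu).
\]
\end{proposition}

\begin{proof}
Put $\Phi(\nu)=\nu(\Omega_0)-c\,\nu(f_0)-\rho S(\nu)$, and fix bihomogeneous generators of $G$. For an integer $N\gg0$, the valuation $\nu+N\wt$ is nonnegative on them. So there is $b\geq0$ such that $\nu'=\nu+N\wt-b\deg$ is nonnegative on all generators and zero on one of them. Then $\nu'$ is the order of vanishing of sections along a valuation on $Y_0$, and $\nu'(\Omega_0)$ is the log discrepancy of that valuation. By Proposition \ref{optimal}, $\Phi(\nu')\geq0$. On the other hand,
\[
\Phi(\nu')=\Phi(\nu)+N\big(A(v)-c\,v(f)-\rho S(v)\big)-b(r-cd-\rho)\leq\Phi(\nu).\qedhere
\]
\end{proof}

\section{Extension of a destabilizing divisor}\label{extension}

Assume that $X$ is not K-stable. By Proposition \ref{optimal}, there is a prime divisor $E$ over $X$ with $A_X(E)/S_X(E)=\rho_X\leq r-d$, and $B=\gr_E(R/fR)$ is a finitely generated domain. Put
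\[
c=1-\frac{\rho_X}{nd},\qquad \rho=\frac{n+1}{n}\rho_X.
\]
Then $0<c<1$ and $\rho\leq r-cd<r$. Every valuation $w$ on $Y$ satisfies
\begin{equation}\label{pair}
A(w)-c\,w(f)\geq\rho S(w).
\end{equation}
This follows from Proposition \ref{AZ} if $w(f)>0$, and from $\beta(w)\geq0$ otherwise.

\begin{proposition}\label{minimal}
There is a valuation $v$ on $Y$ with $s=v(f)>0$ such that equality holds in \eqref{pair}, and $G=\gr_vR$ has no bihomogeneous derivation $\eta$ with $\eta(f_0)=1$.
\end{proposition}

\begin{proof}
Let $s\geq0$ be rational. Consider a multiplicative filtration $F$ of the graded ring $R$, with nonnegative rational weights, such that $f\in F^s$ and $F$ induces the filtration by $\ord_E$ on $R/fR$. Let $f_0$ be the class of $f$ in weight $s$. We call $F$ an \emph{extension of level $s$} if the surjection $(\gr_FR)/(f_0)\to B$ is an isomorphism.

First we show that there is a smallest level. Fix bihomogeneous generators $y_i$ of $B$ and bihomogeneous generating relations $P_l$, and let $\mu_l$ be the weight of $P_l$. We claim that $s$ is a level if and only if there are lifts $g_i\in R$ of the $y_i$ and homogeneous identities
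\begin{equation}\label{relations}
P_l(g)=Q_l(g,f)
\end{equation}
in which every monomial of $Q_l$ has weight at least $\mu_l$, and the monomials not involving $f$ have weight greater than $\mu_l$. Here $g_i$ has the weight of $y_i$, and $f$ has weight $s$.

Indeed, given such identities, let $F$ be the filtration generated by $f$ and the $g_i$. Then $(\gr_FR)/(f_0)$ is a quotient of $B$ that surjects onto $B$, so $F$ is an extension. Conversely, an extension is generated by $f$ and suitable lifts $g_i$, and the relations $P_l$ lift to \eqref{relations}.

Identities \eqref{relations} exist for $s\gg0$. For fixed identities, the condition on $s$ reads $s\geq s'$. The denominator of $s'$ is bounded, because the exponents of $f$ are bounded by the degrees of the $P_l$. So there is a smallest level $s$. Fix an extension $F$ of this level, and put $G=\gr_FR$.

Since $\dim G_m-\dim G_{m-d}=\dim B_m$, the element $f_0$ is not a zero divisor. As $G/(f_0)$ is a domain, so is $G$. Hence $F$ is given by a valuation $v$ on $Y$ with $v(f)=s$. It is divisorial, because $G$ has dimension $n+1$. Counting weights, we get
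\[
S(v)=\frac{nS_X(E)+s/d}{n+1}.
\]
Rescale to integer weights for a moment. The Rees space of $X$ is the divisor $t^{-s}f=0$ in that of $Y$, and both are smooth at the generic point of $\Spec B$. Taking the residue of \eqref{generator} along this divisor, we get $A(v)=A_X(E)+s$. Therefore
\[
A(v)-cs=\rho_XS_X(E)+\frac{\rho_X\,s}{nd}=\rho S(v).
\]
If $s=0$, this contradicts $\beta(v)\geq0$, since $\rho<r$. So $s>0$.

Finally, suppose that $\eta(f_0)=1$. Then $\eta$ has negative degree, so it is locally nilpotent, and $G=(\ker\eta)[f_0]$. Choose the lifts $g_i$ with initial forms in $\ker\eta\simeq B$. Then all monomials of $Q_l$ can be taken of weight greater than $\mu_l$. So $s$ can be decreased, a contradiction.
\end{proof}

Fix such a valuation $v$. It computes $\delta(Y,cX)=\rho/(r-cd)\leq1$, so Proposition \ref{test} applies. Let $C\subset X$ be its center. Choose coordinates $x_{j,0},\ldots,x_{j,a_j}$ on the factors such that no $x_{j,0}$ vanishes identically on $C$. Let $z_1,\ldots,z_n$ be the affine coordinates $x_{j,q}/x_{j,0}$. The vector fields $\xi_i=\partial/\partial z_i$ act on $R$ as the operators $x_{j,0}\,\partial/\partial x_{j,q}$.

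Put $\tau=-\min_i v(\xi_i)$. Since $X$ is smooth, some $\xi_if$ does not vanish identically on $C$, so $\tau\geq s$. Every element $\xi$ of $\mathfrak g=\bigoplus\mathfrak{sl}_{a_j+1}$ is a combination of the $\xi_i$ with polynomial coefficients. Hence it induces a derivation $\bar\xi$ of $G$ of degree $0$ and weight $-\tau$, which lies in the span of the $\bar\xi_i$ over $\Frac G$. This derivation is locally nilpotent and kills $G^0$. Its flow preserves $\Omega_0$, since the units of $G$ are constants.

\begin{proposition}\label{derivations}
Let $D=\bar\xi_i$ be nonzero. Let $\deg_Dh$ be the largest $p$ with $D^ph\neq0$, and put $\sigma=-S(-\deg_D)$. Then $\sigma\leq1/r$ and $Df_0\neq0$. In particular, $\tau=s$.
\end{proposition}

\begin{proof}
If $\xi_i$ belongs to the $j$-th factor, then the image of $\xi_i^p$ is divisible by $x_{j,0}^p$. So the rank of $D^p$ on $G_m$ is at most $h^0(mH-pH_j)$, and
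\begin{equation}\label{sigma}
\sigma=\lim_{m\to\infty}\frac{1}{m\dim G_m}\sum_{p\geq1}\operatorname{rank}(D^p|_{G_m})\leq S(\ord_{H_j})=\frac1r.
\end{equation}
Write $\Frac G=K(y)$, where $K$ is the kernel of $D$ and $Dy=1$. Then $\Omega_0=\theta\wedge dy$ for a form $\theta$ on $K$. The valuation $\nu=-\deg_D$ is the order at $y=\infty$, so $\nu(\Omega_0)=-1$. Proposition \ref{test} gives $-1+c\deg_Df_0\geq-\rho\sigma>-1$. Hence $Df_0\neq0$, and its weight $s-\tau$ is nonnegative.
\end{proof}

\section{Forms of degree $d-1$}

We keep the valuation $v$, and write $A=A(v)$, $S=S(v)$ and $\beta=\beta(v)$. Put
\[
\omega=s-\frac{d}{d-1}\,\beta,\qquad V_\lambda=\{h\in R_{d-1}:v(h)\geq\lambda\}.
\]
The next statement says that when $\beta$ is small, $X$ is tangent at each of its points to forms of lower degree and large order.

\begin{proposition}\label{tangent}
Let $o$ be a point of $Y$.
\begin{enumerate}
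\item If $o\notin X$, then there is $h_0\in R_{d-1}$ with $h_0(o)\neq0$ and $v(h_0)\geq(d-1)\omega/d$.
\item Let $o\in X$, and let $\xi\in T_{o,j}$ satisfy $df(\xi)\neq0$. Then there are $h_0,h_1\in R_{d-1}$ with $h_0(o)\neq0$, $h_1(o)=0$, $dh_1(\xi)\neq0$ and
\[
v(h_1)+\frac{v(h_0)}{d-1}\geq\omega.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose new coordinates so that exactly one coordinate $u_i$ of each factor is nonzero at $o$. Give the $u_i$ weight $0$, and give the other coordinates general positive weights. Put $u=\prod u_i^{b_i}$. Choose a basis $(g_\gamma)$ of $R_m$ compatible with $v$ and indexed by the monomials, such that $g_\gamma$ has leading monomial $x^\gamma$. For a set $I$ of indices and a small rational $\varepsilon>0$, put
\[
\Delta_I=\Big(1-\frac1d\Big)X+\frac{(1-\varepsilon)r}{m|I|}\sum_{\gamma\in I}\{g_\gamma=0\}.
\]
As $m\to\infty$, the points $r\gamma/m$ become uniformly distributed in a product of simplices whose barycenter is $(1,\ldots,1)$.

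(1) Here $f$ has leading monomial $u^d$. Let $I$ be the set of all indices. For $m\gg0$, Proposition \ref{groebner} gives a form $h_0\in\cJ(\Delta_I)$ with leading monomial $u^{d-1}$. Then $A+v(h_0)>v(\Delta_I)$. Let $m\to\infty$ and then $\varepsilon\to0$. Since $v$ takes finitely many values on $R_{d-1}$, we obtain $h_0$ with
\[
v(h_0)\geq\Big(1-\frac1d\Big)s+rS-A=\frac{d-1}{d}\,\omega.
\]

(2) We may assume that $\xi=\partial/\partial y$, where $y$ is a coordinate of the $j$-th factor, and that $y$ has the smallest positive weight. Then $f$ has leading monomial $u^dy/u_j$. Let $\gamma_y$ and $\gamma_{u_j}$ be the exponents of $y$ and $u_j$. Let $I_0$ be the set of indices with $\gamma_y<(\gamma_y+\gamma_{u_j})/d$, and let $I_1$ be its complement.

In the limit, the ratio $\gamma_y/(\gamma_y+\gamma_{u_j})$ is uniform on $[0,1]$. It is independent of the sum $\gamma_y+\gamma_{u_j}$ and of the other exponents. So the limiting proportions of the two sets, and the limiting averages of $r\gamma/m$ over them, are as follows.
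\[
\begin{array}{c|c|c|c|c}
 &\text{proportion}&y&u_j&\text{other coordinates}\\ \hline
I_0&1/d&1/d&2-1/d&1\\
I_1&1-1/d&1+1/d&1-1/d&1
\end{array}
\]
The term $(1-1/d)X$ adds $1-1/d$ to the exponent of $y$, and $(d-1)b_j-1+1/d$ to that of $u_j$. Thus for $m\gg0$ the leading exponents of $y$ and $u_j$ are less than $1$ and $(d-1)b_j+1$ for $\Delta_{I_0}$, and less than $2$ and $(d-1)b_j$ for $\Delta_{I_1}$. For both divisors, the exponent of $u_i$ with $i\neq j$ is less than $(d-1)b_i+1$, and the remaining exponents are less than $1$.

Proposition \ref{groebner} gives forms $h_0\in\cJ(\Delta_{I_0})$ and $h_1\in\cJ(\Delta_{I_1})$ with leading monomials $u^{d-1}$ and $u^{d-1}y/u_j$. They behave at $o$ as required. Average the inequalities $A+v(h_i)>v(\Delta_{I_i})$ with weights $|I_i|$, and pass to the limit as before. We get
\[
\frac1d\,v(h_0)+\frac{d-1}{d}\,v(h_1)\geq\frac{d-1}{d}\,\omega.\qedhere
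\]
\end{proof}

\begin{proposition}\label{discrepancy}
Suppose that $\omega>0$. Let $v'$ be a valuation on $Y$ such that $v'(h)\geq\min\{v(h),\omega\}$ for all $h\in R_{d-1}$. Then $A(v')\geq r\omega/d$.
\end{proposition}

\begin{proof}
Consider the linear system
\[
\mathfrak a=\sum_{0\leq a\leq\omega/d}(V_{\omega-a})^{d-1}\cdot V_{(d-1)a}\subset R_{d(d-1)}.
\]
It is nonzero by Proposition \ref{tangent}(1), and $v'(\mathfrak a)\geq(d-1)\omega$.

Let $W$ be an irreducible closed subvariety of its base locus. Let $(d-1)a$ be the largest value of $v$ on the elements of $R_{d-1}$ that do not vanish identically on $W$. Since $\mathfrak a$ contains $(V_{(d-1)\omega/d})^d$, we have $a<\omega/d$. Put $\mathfrak h_W=V_{\omega-a}$. Then, as ideals,
\begin{equation}\label{inclusion}
\mathfrak h_W^{d-1}\subset\mathfrak a\quad\text{at the generic point of }W.
\end{equation}
In particular, $\mathfrak h_W$ vanishes on $W$. By Proposition \ref{tangent}(1) we have $W\subset X$. By Proposition \ref{tangent}(2), the space $\mathfrak h_W$ satisfies the assumption of Proposition \ref{rank}. So its differentials have rank greater than $(\dim W)/k$ at a general point of $W$.

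Put $\lambda=A(v')/\omega$, and suppose that $\lambda<r/d$. Choose a rational $\varepsilon\in(0,1)$ with $\varepsilon\lambda/(1-\varepsilon)<r-\lambda d$, and put $\lambda_t=\lambda-t(1-\varepsilon)$. We shall construct subvarieties $W_0\subset W_1\subset\cdots$ of the base locus of $\mathfrak a$ with the following properties, where $\mathfrak h_t=\mathfrak h_{W_t}$.
\begin{enumerate}
\item[(a)] We have $\lambda_t>0$, and $W_t$ is a component of the non-klt locus of
\[
\mathfrak d_t=(\mathfrak h_0\cdots\mathfrak h_{t-1})^{1-\varepsilon}\cdot\mathfrak a^{\lambda_t/(d-1)}.
\]
\item[(b)] The differentials of $\mathfrak h_t$ have rank at least $t+1$ at a general point of $W_t$.
\end{enumerate}
This is absurd, since $\lambda_t<0$ for large $t$.

The pair $(Y,\mathfrak d_0)$ is not klt along $v'$, which gives $W_0$. Next, (a) implies (b). Indeed, $\mathfrak d_t$ has class $(\lambda d-t(1-\varepsilon))H$, and the coefficient is less than $r-t$ by the choice of $\varepsilon$. So $\dim W_t\geq kt$ by Proposition \ref{dimension}.

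Suppose that $W_0,\ldots,W_t$ are constructed. Let $W$ be any irreducible subvariety containing $W_t$. We claim that $(\mathfrak h_0\cdots\mathfrak h_t)^{1-\varepsilon}$ is klt at the generic point of $W$. Discard the $\mathfrak h_i$ that do not vanish on $W$. By (b) and semicontinuity, each remaining $\mathfrak h_i$ has rank at least $i+1$ there. So we can pick one element from each, in order, with independent differentials. The claim follows.

By \eqref{inclusion}, the product $\mathfrak d_t$ stays non-klt along $W_t$ when a factor $\mathfrak a^{\mu/(d-1)}$ with $\mu\leq\lambda_t$ is replaced by $\mathfrak h_t^{\mu}$. If $\lambda_t\leq1-\varepsilon$, then the choice $\mu=\lambda_t$ contradicts the claim. So $\lambda_{t+1}>0$, and $\mathfrak d_{t+1}$ is not klt along $W_t$. Let $W_{t+1}$ be a component of its non-klt locus that contains $W_t$. By the claim, $W_{t+1}$ lies in the base locus of $\mathfrak a$. This completes the construction.
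\end{proof}

\section{Computations}\label{computations}

We show that the valuation $v$ of Section \ref{extension} cannot exist. There are three cases, according to the rank of $\bar\xi_1,\ldots,\bar\xi_n$ over $\Frac G$ and the value of $\beta$. The rank is positive by the definition of $\tau$.

\subsection{The rank is one}\label{case1}
Fix a nonzero $D=\bar\xi_i$, coming from the $j$-th factor, and let $\sigma$ be as in Proposition \ref{derivations}. Put $\varphi=Df_0$ and $\eta=D/\varphi$. Then $\eta(f_0)=1$, and $\bar\xi=\bar\xi(f_0)\,\eta$ for all $\xi\in\mathfrak g$. By Proposition \ref{minimal}, the derivation $\eta$ is not regular. Since $G$ is normal, $\eta$ has a pole of some order $e\geq1$ along a torus-invariant prime divisor $\Gamma$ of $\Spec G$. We also view $\Gamma$ as a divisor on $Y_0$.

All elements $\bar\xi(f_0)=(\xi f)|_C$ vanish on $\Gamma$. They have no common zeros on $C$, because $X$ is smooth. Hence all homogeneous elements of $G^0$ of positive degree vanish on $\Gamma$. As $G^0$ is generated in degree one, we get
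\begin{equation}\label{phi}
\ord_\Gamma\varphi\geq d.
\end{equation}
Let $\pi$ be a local equation of $\Gamma$. The regular vector field $\pi^e\eta$ kills $\varphi$, so it is tangent to $\Gamma$. Thus $\eta$ has logarithmic order $-e$ along $\Gamma$. In particular,
\begin{equation}\label{eta}
\ord_\Gamma(\eta h)\geq\ord_\Gamma h-e.
\end{equation}

The derivation $\eta$ is locally nilpotent on $G[1/\varphi]$. Put
\[
\nu(h)=\min_{p\geq0}\ \ord_\Gamma(\eta^ph).
\]
This is the valuation obtained by restricting $\ord_{\Gamma\times\mathbb{A}^1}$ along the embedding $\exp(t\eta)$ of $\Frac G$ into $(\Frac G)(t)$. It is torus-invariant and nonnegative on $G^0$, and $\nu(f_0)=0$. The embedding sends $\Omega_0$ to $\Omega_0+dt\wedge\iota_\eta\Omega_0$, so \eqref{pullback} gives $\nu(\Omega_0)\leq1-e$. By \eqref{eta}, we have $\nu\geq\ord_\Gamma-e\deg_D$ on $G$. Now Proposition \ref{test} yields
\begin{equation}\label{rankone}
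1-e\geq\rho\,\big(S(\ord_\Gamma)-e\sigma\big).
\end{equation}

Let $\Pi_l$ be the Weil divisor on $Y_0$ that is the limit of the hyperplane $x_{l,0}=0$, and let $m_l$ be its multiplicity along $\Gamma$. The initial form of a section divisible by $x_{l,0}^p$ vanishes on $p\Pi_l$. Therefore
\[
S(\ord_\Gamma)\geq m_l\,S(\ord_{H_l})=m_l/r\quad\text{for all } l.
\]
The initial form of $\prod x_{l,0}^{b_l}$ lies in $G^0$ and has divisor $\sum b_l\Pi_l$. So some $m_l$ is positive. Since $\sigma\leq1/r$, the right side of \eqref{rankone} is at least $(1-e)\rho/r$. As $\rho<r$, this forces
\[
e=1,\qquad S(\ord_\Gamma)=\sigma=1/r,\qquad m_j\leq1.
\]

By \eqref{phi} and \eqref{eta}, the image of $D^p=\varphi^p\eta^p$ vanishes along $\Gamma$ to order at least $(d-1)p\geq2p$. It also vanishes on $p\Pi_j$. Hence
\[
D^p(G_m)\subset H^0\big(Y_0,mH_0-p(\Pi_j+\Gamma)\big).
\]
Pull $H_0$ back to a resolution of $Y_0$, and replace $\Pi_j$ and $\Gamma$ by their strict transforms. The volume function is differentiable \cite{BFJ09}, and $H_0^{n-1}\cdot\Pi_j=H^{n-1}\cdot H_j$. So
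\[
\vol\big(H_0-x(\Pi_j+\Gamma)\big)=\vol(H-xH_j)-nx\,H_0^{n-1}\cdot\Gamma+o(x)
\]
as $x\to0$. Since $H_0^{n-1}\cdot\Gamma>0$, the inequality \eqref{sigma} is strict. This contradicts $\sigma=1/r$.

\subsection{The rank is at least two, and $\beta>0$}\label{case2}
We first derive two inequalities that do not use the assumption $\beta>0$. Put $\alpha=r/d$. Since $A-cs=\rho S\leq(r-cd)S$ and $rS=A-\beta$, we have
\begin{equation}\label{first}
(\alpha-c)\beta\leq c\,(\alpha s-A).
\end{equation}

We may assume that $\bar\xi_1$ and $\bar\xi_2$ are independent. Then $v(\xi_1\wedge\xi_2)=-2s$, so
\[
v(dz_3\wedge\dots\wedge dz_n)=A-2s.
\]
In particular, $A\geq2s$.

Suppose that $\omega>0$. Extend $v$ monomially to $\CC(Y)(t_1,\ldots,t_n)$ by giving each $t_i$ the value $\omega$. Let $v'$ be its restriction along the embedding $z_i\mapsto z_i+t_i$. For a polynomial $h$ in the $z_i$ we have
\[
v'(h)=\min_\gamma\big(v(\partial^\gamma h)+|\gamma|\omega\big)\geq\min\{v(h),\omega\}.
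\]
One component of the form $\bigwedge(dz_i+dt_i)$ is $dt_1\wedge dt_2\wedge dz_3\wedge\dots\wedge dz_n$. So Proposition \ref{discrepancy} and \eqref{pullback} give
\[
\alpha\omega\leq A(v')\leq A-2s+2\omega.
\]
Together with $A\geq2s$, this shows that, whatever the sign of $\omega$,
\begin{equation}\label{second}
\alpha s-A\leq(\alpha-2)\min\Big\{s,\ \frac{d}{d-1}\,\beta\Big\}.
\end{equation}

Now let $\beta>0$. By \eqref{first} and \eqref{second}, we have $\alpha>2$ and
\[
\alpha-1<\alpha-c\leq c\,(\alpha-2)\frac{d}{d-1}<(\alpha-2)\frac{d}{d-1}.
\]
This means that $\alpha>d+1$, which contradicts $r\leq d(d+1)$.

\subsection{The rank is at least two, and $\beta=0$}\label{case3}
By \eqref{first} and \eqref{second}, we have $\alpha s=A$, that is, $s=dS$. Since $\beta=0$, the valuation $v$ is monomial in suitable coordinates. Its weights on the $j$-th factor range from $0$ to some $T_j$. Put $T=\max T_j>0$.

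The number $dS$ is the average weight of the monomials in $R_d$. So the part $f'$ of $f$ of weight $s$ is a limit of $f$ under a one-parameter subgroup of $\prod\mathrm{SL}_{a_j+1}$. For $d\geq2$, the singular members of $|dH|$ are the zeros of a single invariant polynomial, the discriminant \cite[Chapter 1]{GKZ94}. Hence the divisor $\{f'=0\}$ is smooth.

Therefore, for every coordinate point of $Y$, the form $f'$ contains either the monomial that does not vanish at this point, or a monomial obtained from it by replacing one variable factor. At a point whose nonzero coordinates have weight $0$, this gives $s\leq T$. At a point whose nonzero coordinates have weights $T_j$, it gives
\[
s\geq d\sum b_jT_j-T\geq2T.
\]
This is a contradiction.

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a smooth divisor $X\in|dH|$ is not K-stable. Proposition \ref{minimal} extends an optimal destabilizing divisor over $X$ to a valuation $v$ on $Y$. The derivations $\bar\xi_i$ of $\gr_vR$ have positive rank, and $\beta(v)\geq0$. Rank one is excluded in Section \ref{case1}. Higher rank is excluded in Section \ref{case2} when $\beta(v)>0$, and in Section \ref{case3} when $\beta(v)=0$. Hence $X$ is K-stable.
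\end{proof}

\end{document}
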